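\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\Alt}{\mathcal{A}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\tSym}{\widetilde{\Sym}}
\newcommand{\tAlt}{\widetilde{\Alt}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Cen}{\operatorname{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\la}{\lambda}
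\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Basic sets and simple groups]
{Basic sets for finite groups with components of alternating or Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C20; Secondary 20C30, 20C33}

\begin{document}
\begin{abstract}
We reduce Hiss's conjecture on the existence of $p$-basic sets to a
condition on simple groups, which we verify for several families. This
extends the theorem of Brunat and Gramain on the double covers of the
symmetric and alternating groups to a wide class of finite groups. For
$p\geq 11$, this class contains every finite group with abelian Sylow
$p$-subgroups.
\end{abstract}
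\maketitle

\section{Introduction}
\label{sec:intro}

Let $G$ be a finite group and $p$ be a prime. Given a class function $f$
on $G$, we write $\widehat f$ for its product with the characteristic
function of the set of $p$-regular elements. A subset $b$ of $\Irr(G)$
is a \emph{$p$-basic set} if the family $(\widehat\chi)_{\chi\in b}$ is
a $\Z$-basis of the group $\Z\IBr(G)$ of generalized Brauer characters.

According to a conjecture of Hiss, such a set always exists. It does for
$p$-soluble groups, by the Fong--Swan theorem, for the symmetric and
alternating groups (\cite{JK}, \cite{BG1}, \cite{BG2}), and for many
finite reductive groups (\cite{GH}, \cite{Ge93}, \cite{KT}, \cite{De},
\cite{Br}). For the double covers $\tSym_n$ and $\tAlt_n$ and odd $p$,
the conjecture is the main theorem of Brunat and Gramain in~\cite{BG3}.

Much less is known about groups built from these by extensions. Malle,
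Navarro and Sp\"ath~\cite{MNS} settled the case of blocks with a single
Brauer character, by a reduction to quasi-simple groups. Feng and
Sp\"ath~\cite[\S3]{FS} showed that a stable \emph{unitriangular} basic
set of a normal subgroup can be lifted when the quotient is a soluble
$p'$-group or, under an extendibility hypothesis, an abelian group.
However, unitriangular basic sets need not exist, even for alternating
groups~\cite{BGJ}. Here we lift basic sets through arbitrary quotients,
without any triangularity.

Let $\mathcal S_p$ be the class of the following non-abelian simple
groups:
\begin{enumerate}[(a)]
\item the alternating groups;
\item the groups whose Sylow $p$-subgroups are cyclic or trivial;
\item the groups $\PSL_2(p^f)$;
\item the sporadic groups with abelian Sylow $p$-subgroups and trivial
outer automorphism group;
\item if $p$ is odd, the groups of Lie type $\bG^F/Z(\bG^F)$ with
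non-exceptional Schur multiplier, where $\bG$ is simple and simply
connected in characteristic different from $p$, and $p$ is good for
$\bG$.
\end{enumerate}
We denote by $E(G)$ the subgroup generated by the components (the
subnormal quasi-simple subgroups) of $G$. A group is \emph{involved} in
$G$ if it is a quotient of a subgroup of $G$. Our main result is as
follows.

\begin{theorem}
\label{thm:main}
Let $p$ be any prime and $G$ be a finite group. Suppose that every
non-abelian simple group which is a composition factor of $E(G)$, or is
involved in $G/E(G)$, belongs to $\mathcal S_p$. Then $G$ has a
$p$-basic set.
\end{theorem}

\begin{corollary}
\label{cor:main}
A finite group $G$ has a $p$-basic set in each of the following cases.
\begin{enumerate}[(i)]
\item The components of $G$ are covering groups of alternating groups,
and $G/E(G)$ is $p$-soluble.
\item $p\geq 11$, and $G$ involves no simple group of Lie type in
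characteristic $p$ other than groups $\PSL_2(p^f)$, nor $J_4$ if $p=11$,
nor the Monster if $p=13$.
\item $p\geq 11$, and $G$ has abelian Sylow $p$-subgroups.
\end{enumerate}
\end{corollary}

For $n\geq5$, the groups treated in~\cite{BG3} fall under (i), with one
component and $|G:E(G)|\leq 2$. The basic sets of~\cite{BG1},
\cite{BG2} and~\cite{BG3} are among the ingredients of our proof.

After some preparation in Section~\ref{sec:background}, we introduce in
Section~\ref{sec:strong} the notions of strong basic set and of
$p$-admissible simple group. In Section~\ref{sec:reduction}, we show
that Hiss's conjecture holds for all finite groups if all simple groups
are $p$-admissible (see Theorem~\ref{thm:reduction}). In
Sections~\ref{sec:simple} and~\ref{sec:lie}, we prove that the members
of $\mathcal S_p$ are $p$-admissible. This requires a version of the
Geck--Hiss theorem for extensions by automorphisms (see
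Theorem~\ref{thm:GH}). We do not prove the conjecture in full;
Section~\ref{sec:remarks} describes what is left open.

\section{Background}
\label{sec:background}

The prime $p$ is fixed, and we say \emph{basic set} for $p$-basic set.
Brauer characters are extended by $0$ to the $p$-singular elements, so
that $\widehat\chi=\sum_\varphi d_{\chi\varphi}\varphi$. The
$\widehat\chi$, for $\chi\in\Irr(G)$, generate $\Z\IBr(G)$. A basic set
$b$ is \emph{unitriangular} if the matrix
$(d_{\chi\varphi})_{\chi\in b,\,\varphi\in\IBr(G)}$ is, for some
ordering of its rows and columns. If $N\trianglelefteq G$ and
$b\subseteq\Irr(N)$, then $\Irr(G|b)$ is the set of irreducible
characters of $G$ lying over some element of $b$. When $N$ is a
$p'$-group, this is a union of blocks. We write $\A$ for the ring of
algebraic integers.

Let $N\trianglelefteq H=N\langle g\rangle$, where $g$ is $p$-regular,
and put $\Lambda=\Irr(H/N)$. An exponent $g$ on a set denotes its fixed
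points. For each $\chi\in\Irr(N)^g$ and $\varphi\in\IBr(N)^g$, choose
extensions $\wt\chi$ and $\wt\varphi$ to $H$. The group $\Lambda$
permutes regularly the extensions of each of them, and all remaining
irreducible ordinary or Brauer characters of $H$ vanish on $Ng$. Thus,
on the $p$-regular elements of $Ng$,
\begin{equation}
\label{eq:twisted}
\wt\chi=\sum_{\varphi\in\IBr(N)^g}d^g_{\chi\varphi}\,\wt\varphi,
\qquad\text{where}\quad
d^g_{\chi\varphi}=\sum_{\la\in\Lambda}d_{\wt\chi,\la\wt\varphi}\,\la(g)\in\A.
\end{equation}
Since $\sum_\la d_{\wt\chi,\la\wt\varphi}=d_{\chi\varphi}$, the number
$d^g_{\chi\varphi}$ is a sum of $d_{\chi\varphi}$ roots of unity. The
characteristic function of $Ng$ is
$1_{Ng}=|\Lambda|^{-1}\sum_\la\overline{\la(g)}\la$, so the functions
$\wt\varphi\,1_{Ng}$ are linearly independent.

Now let $b$ be a $g$-stable basic set of $N$, and set
$$D^g=(d^g_{\chi\varphi})_{\chi\in b^g,\ \varphi\in\IBr(N)^g}.$$
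This matrix is square, because $|b^g|$ and $|\IBr(N)^g|$ are both equal
to the trace of $g$ on $\Z\IBr(N)$.

\begin{lemma}
\label{lem:twisted}
The following conditions are equivalent.
\begin{enumerate}[(i)]
\item The matrix $D^g$ is invertible over $\A$.
\item For each $\psi\in\Irr(N)^g$, the character $\wt\psi$ agrees on the
$p$-regular elements of $Ng$ with an $\A$-linear combination of
$\Irr(H|b)$.
\end{enumerate}
Moreover, for each $\psi$, the condition in (ii) depends on $(H,g)$ only
through the image of $g$ in $\Out(N)$.
\end{lemma}

\begin{proof}
By~(\ref{eq:twisted}), (i) implies (ii). Each $\wt\varphi$ is an
integral combination of the $\widehat\xi$ with $\xi\in\Irr(H)$. Hence
(ii) provides a left inverse of $D^g$ over $\A$, and implies (i).

Let $\sigma$ be the automorphism of $N$ induced by $g$. The natural
surjections from $N\rtimes\langle g\rangle$ to $H$ and to
$N\rtimes\langle\sigma\rangle$ have $p'$-kernels meeting $N$ trivially.
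They therefore identify the relevant cosets and their $p$-regular
elements, and the condition depends only on $\sigma$. If a $p$-regular
automorphism $\sigma'$ is induced by some $x\in Ng$, then the $p'$-part
of $x$ lies in $Ng$ and also induces $\sigma'$. So $\sigma$ and
$\sigma'$ give the same condition.
\end{proof}

When these conditions hold, we say that $b$ is \emph{$\sigma$-basic}.
This is automatic if $\sigma$ is inner.

We also recall a standard construction of Clifford theory
(see~\cite[Ch.\,11]{Is} or~\cite[Ch.\,5]{Na}). Let $N\trianglelefteq G$,
$\theta\in\Irr(N)$ and $T=G_\theta$. Assume that $\theta$ extends to the
preimage of a Sylow $p$-subgroup of $T/N$. Then the class of $\theta$ in
$H^2(T/N,\C^\times)$ has order prime to $p$. So there is a projective
representation $\mathcal P$ of $T$ associated with $\theta$ whose factor
set $\alpha$ takes values in a finite $p'$-subgroup $C$ of $\C^\times$.
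Let $\wt T=T\times C$, with product $(x,a)(y,c)=(xy,\alpha(x,y)ac)$.
Then $\wt\theta(x,a)=a\operatorname{tr}\mathcal P(x)$ is a character of
$\wt T$ extending $\theta$. Put
$$Q_\theta=\wt T/N,$$
and let $\mathcal I_\theta\subseteq\Irr(Q_\theta)$ be the union of
blocks lying over the character $a\mapsto a^{-1}$ of $C$. We have a
bijection
$$\Gamma_\theta:\mathcal I_\theta\longrightarrow\Irr(G|\theta),\qquad
\eta\longmapsto\Ind_T^G(\wt\theta\eta),$$
which we extend linearly. If $\iota$ is the characteristic function of
the set of elements of $G$ whose image in $G/N$ is $p$-regular, then,
since $C$ is a $p'$-group,
\begin{equation}
\label{eq:iota}
\Gamma_\theta(\widehat\eta)=\iota\,\Gamma_\theta(\eta)
\qquad(\eta\in\C\mathcal I_\theta).
\end{equation}
For $z\in Z(G)$, the matrix $\mathcal P(z)$ is scalar by Schur's lemma,
so that each $(z,a)$ is central in $\wt T$. Hence
\begin{equation}
\label{eq:index}
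|Q_\theta:Z(Q_\theta)|\leq|G:NZ(G)|.
\end{equation}

\section{Strong basic sets}
\label{sec:strong}

\begin{definition}
A basic set $b$ of a finite group $N$ is \emph{strong} if
\begin{enumerate}
\item[(S1)] $b$ is $\Aut(N)$-stable;
\item[(S2)] $b$ is $\sigma$-basic for every $p$-regular
$\sigma\in\Aut(N)$;
\item[(S3)] whenever $N\trianglelefteq H$ and $H/N$ is a $p$-group,
every $H$-invariant $\theta\in b$ extends to $H$.
\end{enumerate}
A non-abelian simple group is \emph{$p$-admissible} if its universal
$p'$-covering group has a strong basic set.
\end{definition}

Here the universal $p'$-covering group is the quotient of the universal
covering group by the Sylow $p$-subgroup of its centre.

\begin{lemma}
\label{lem:criteria}
Let $N$ be a finite group.
\begin{enumerate}[(i)]
\item A unitriangular basic set satisfying (S1) satisfies (S2).
\item If $p$ is odd, then (S3) holds for every $p$-rational $\theta$.
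All the members of a Galois-stable basic set are $p$-rational.
\item If $p\nmid|Z(N)|$ and $\Out(N)_\theta$ has cyclic Sylow
$p$-subgroups, then (S3) holds for $\theta$.
\item A strong basic set of $N/O_p(N)$ inflates to a strong basic set of
$N$. All $p$-groups and all $p'$-groups have strong basic sets.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There is just one bijection $f:b\to\IBr(N)$ with
$d_{\chi,f(\chi)}\neq0$ for all $\chi$, so $f$ is equivariant. As
$d^\sigma_{\chi\varphi}$ is a sum of $d_{\chi\varphi}$ roots of unity,
$D^\sigma$ is triangular with roots of unity on the diagonal.

(ii) The first claim is~\cite[Thm\,6.30]{Is}. A Galois automorphism
fixing the $p'$-roots of unity does not change $\widehat\theta$, which
gives the second.

(iii) The group $\Cen_H(N)/Z(N)$ is a $p$-group, so
$\Cen_H(N)=Z(N)\times P$ for a normal $p$-subgroup $P$ of $H$. The
quotient $H/(N\times P)$ embeds in $\Out(N)_\theta$ and is thus cyclic.
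Therefore $\theta\otimes1_P$ extends to $H$.

(iv) Normal $p$-subgroups act trivially on simple modules in
characteristic $p$, so inflation does not change the matrices $D^g$. It
clearly preserves (S1) and (S3). If $N$ is a $p'$-group, then $\Irr(N)$
is strong by (i) and~\cite[Cor.\,6.28]{Is}.
\end{proof}

\begin{proposition}
\label{prop:layer}
Let $E$ be a central product of quasi-simple groups whose simple
quotients are $p$-admissible. Then $E$ has a strong basic set.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:criteria}(iv), we may assume that $p\nmid|Z(E)|$. Then
$E=X/Z$, where $X=X_1\times\cdots\times X_m$ is a product of universal
$p'$-covering groups and $Z\leq Z(X)$. Each automorphism of $E$ lifts
uniquely to $X$. By (S1), we can choose strong basic sets $b_i$ of the
$X_i$ which correspond under all isomorphisms between these groups. Then
$b=b_1\otimes\cdots\otimes b_m$ is an $\Aut(X)$-stable basic set of $X$.
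We first show that it is strong, using tensor induction
(see~\cite[Ch.\,10]{Na}).

Let $\sigma\in\Aut(X)$ be $p$-regular. Condition (ii) of
Lemma~\ref{lem:twisted} passes to direct products of $\sigma$-stable
factors, so we may suppose that $\sigma$ permutes the $X_i$
transitively. The $\sigma$-invariant irreducible characters of $X$ are
then the
$$\Psi=\psi\otimes{}^\sigma\psi\otimes\cdots\otimes{}^{\sigma^{m-1}}\psi,
\qquad\psi\in\Irr(X_1)^{\sigma^m},$$
and $\Psi\in b$ if and only if $\psi\in b_1$. Inflate $\wt\psi$ from
$X_1\rtimes\langle\sigma^m\rangle$ to $X\rtimes\langle\sigma^m\rangle$,
and tensor induce it to $X\rtimes\langle\sigma\rangle$. This gives an
extension of $\Psi$ with $\wt\Psi(x)=\wt\psi(x^m)$ for $x\in X\sigma$.
If $x$ is $p$-regular, so is $x^m$. The linear relations expressing that
$b_1$ is $\sigma^m$-basic thus show that $b$ is $\sigma$-basic.

Let $H/X$ be a $p$-group fixing
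$\theta=\theta_1\otimes\cdots\otimes\theta_m\in b$. By (S3), $\theta_i$
extends to $N_H(X_i)/\prod_{j\neq i}X_j$. Inflate this extension to
$N_H(X_i)$ and tensor induce it to $H$. The product of the resulting
characters, over one $i$ in each $H$-orbit, extends $\theta$. Hence $b$
is strong.

As $Z$ is a $p'$-group, $b\cap\Irr(E)$ is a basic set of $E$, and it
satisfies (S1). Its matrix $D^\sigma$ is a diagonal block of the
block-diagonal matrix $D^\sigma$ of $b$, whence (S2). For (S3), write
$H=EP$ with $P$ a Sylow $p$-subgroup of $H$, and let $K$ be the kernel
of $X\rtimes P\to H$. Then $K$ centralizes $X$, $K\cap X=Z$, and $K/Z$
is a $p$-group. So $K=Z\times O_p(K)$. The group
$H'=(X\rtimes P)/O_p(K)$ contains $X$ as a normal subgroup of $p$-power
index, and $H'/Z=H$. An extension of $\theta\in b\cap\Irr(E)$ to $H'$ is
trivial on $Z$, and is therefore an extension to $H$.
\end{proof}

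\section{Reduction to simple groups}
\label{sec:reduction}

In the next three statements, $N$ is a normal subgroup of $G$ and $b$ is
a strong basic set of $N$.

\begin{lemma}
\label{lem:free}
If $f\in\C\Irr(G|b)$ and $\widehat f=0$, then $\iota f=0$.
\end{lemma}

\begin{proof}
A $p$-regular element of $G/N$ has the form $Ng$ with $g$ $p$-regular.
On $Ng$, we have $f=\sum_{\chi\in b^g}a_\chi\wt\chi$ for some row vector
$a$. By~(\ref{eq:twisted}), $aD^g=0$, and so $a=0$.
\end{proof}

\begin{proposition}
\label{prop:span}
The $\widehat\chi$ with $\chi\in\Irr(G|b)$ generate $\Z\IBr(G)$.
\end{proposition}

\begin{proof}
\emph{Step 1: $G/N$ is a $p'$-group.}
For $N\leq H\leq G$, define an endomorphism $\Theta_H$ of $\C\IBr(H)$ by
$$\Theta_H(\varphi)=\sum_{\chi\in\Irr(H|b)}d_{\chi\varphi}\,\widehat\chi
\qquad(\varphi\in\IBr(H)).$$
Its matrix is integral, and it is enough to prove that
$\det\Theta_G=\pm1$.

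The map $\Theta_H$ is the composition of three linear maps: the passage
from $\varphi$ to its projective cover, the projection onto
$\C\Irr(H|b)$, and $f\mapsto\widehat f$. Each commutes with restriction
from $G$ to $H$. For the last two, this is clear, as $b$ is $G$-stable.
For the first, let $k$ be a splitting field of characteristic $p$. Since
$p\nmid|H:N|$, we have $J(kH)=J(kN)kH$, and likewise for $G$. The head
of a $kG$-module therefore restricts to its head as a $kH$-module, as
required.

Let $f\neq0$ be an eigenvector of $\Theta_G$ with eigenvalue $c$. Choose
a $p$-regular $g$ with $f(g)\neq0$, and take $H=N\langle g\rangle$. The
map $\Theta_H$ commutes with multiplication by $\Lambda=\Irr(H/N)$,
hence by $1_{Ng}$. Thus $\Res^G_H(f)1_{Ng}$ is an eigenvector of
$\Theta_H$ with eigenvalue $c$, and it lies in the span of the
$\wt\varphi\,1_{Ng}$. As
$d_{\la\wt\chi,\wt\varphi}=d_{\wt\chi,\la^{-1}\wt\varphi}$,
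equation~(\ref{eq:twisted}) gives
$$\Theta_H(\wt\varphi\,1_{Ng})=\sum_{\chi\in b^g}\
\sum_{\mu\in\IBr(N)^g}\overline{d^g_{\chi\varphi}}\,d^g_{\chi\mu}\,
\wt\mu\,1_{Ng}.$$
So $c$ is an eigenvalue of ${}^t\overline{D^g}\,D^g$. This matrix is
invertible over $\A$ by (S2), whence $c$ is a unit of $\A$. The integer
$\det\Theta_G$ is thus a product of units, and equals $\pm1$.

\emph{Step 2: $G/N$ is nilpotent.}
Let $G_0/N$ be the Hall $p'$-subgroup of $G/N$. By Step~1 and
Lemma~\ref{lem:free}, $b_0=\Irr(G_0|b)$ is a $G$-stable basic set of
$G_0$. Every $\varphi\in\IBr(G)$ is supported on $G_0$, and restricts to
a $G$-invariant element of $\Z\IBr(G_0)$. It is therefore an integral
combination of the $\widehat\Sigma$, where $\Sigma$ runs over the sums
of the $G$-orbits on $b_0$. It remains to see that each $\Sigma$ is the
restriction of an element of $\Irr(G|b)$.

Let $\chi\in b_0$ lie over $\theta\in b$, and put $T_0=G_0\cap G_\theta$.
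By (S3), the group $Q_\theta$ is defined. The preimage $Q_0$ of $T_0/N$
is a normal Hall $p'$-subgroup of $Q_\theta$, and
$\chi=\Ind_{T_0}^{G_0}(\wt\theta\eta)$ for some $\eta\in\Irr(Q_0)$.
By~\cite[Cor.\,6.28]{Is}, $\eta$ extends to its stabilizer in
$Q_\theta$. Inducing an extension, we obtain $\eta'\in\mathcal I_\theta$
whose restriction contains $\eta$ exactly once. The part of
$\Res^G_{T_0}\Gamma_\theta(\eta')$ lying over $\theta$ is
$\wt\theta\,\Res_{Q_0}\eta'$, so that
$$\langle\Res^G_{G_0}\Gamma_\theta(\eta'),\chi\rangle
=\langle\Res_{Q_0}\eta',\eta\rangle=1.$$
By Clifford's theorem, $\Gamma_\theta(\eta')$ restricts to the orbit sum
of $\chi$.

\emph{Step 3: the general case.}
Brauer's induction theorem for $G/N$ gives
$1_G=\sum_i\Ind_{H_i}^G\beta_i$, where $H_i/N$ is nilpotent and
$\beta_i\in\Z\Irr(H_i/N)$. For $\varphi\in\IBr(G)$, we get
$\varphi=\sum_i\Ind_{H_i}^G(\widehat\beta_i\Res^G_{H_i}\varphi)$. Now
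apply Step~2 to each $H_i$, noting that induction commutes with
$f\mapsto\widehat f$ and sends $\Z\Irr(H_i|b)$ into $\Z\Irr(G|b)$.
\end{proof}

\begin{theorem}
\label{thm:clifford}
Let $\theta$ run over representatives of the $G$-orbits on $b$. If each
$Q_\theta$ has a basic set $b_\theta$, then
$\bigcup_\theta\Gamma_\theta(b_\theta\cap\mathcal I_\theta)$ is a basic
set of $G$.
\end{theorem}

\begin{proof}
Let $\eta_\theta\in\Z\mathcal I_\theta$ and
$f=\sum_\theta\Gamma_\theta(\eta_\theta)$. By Lemma~\ref{lem:free},
$\widehat f=0$ if and only if $\iota f=0$. By~(\ref{eq:iota}), this
holds if and only if $\widehat\eta_\theta=0$ for all $\theta$. Hence
$(\widehat\eta_\theta)_\theta\mapsto\widehat f$ is a well-defined
injective map
$$\bigoplus_\theta\Z\{\widehat\eta\mid\eta\in\mathcal I_\theta\}
\longrightarrow\Z\IBr(G).$$
It is surjective by Proposition~\ref{prop:span}. Since
$\mathcal I_\theta$ is a union of blocks,
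$b_\theta\cap\mathcal I_\theta$ gives a basis of the summand indexed by
$\theta$.
\end{proof}

\begin{theorem}
\label{thm:reduction}
Let $G$ be a finite group. Suppose that every non-abelian simple group
which is a composition factor of $E(G)$, or is involved in $G/E(G)$, is
$p$-admissible. Then $G$ has a basic set.
\end{theorem}

\begin{proof}
First assume that all non-abelian simple groups involved in $G$ are
$p$-admissible. We use induction on $|G:Z(G)|$, the abelian case being
clear. If $G$ is not abelian, then its generalized Fitting subgroup is
not central, since it contains its own centralizer. So $G$ has a
non-central normal subgroup $N$ equal to $E(G)$ or to $O_r(G)$ for some
prime $r$. By Proposition~\ref{prop:layer} or
Lemma~\ref{lem:criteria}(iv), $N$ has a strong basic set. Any
non-abelian simple group involved in some $Q_\theta$ is involved in
$G/N$. By~(\ref{eq:index}) and induction, each $Q_\theta$ has a basic
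set, and Theorem~\ref{thm:clifford} applies.

In general, take $N=E(G)$. It has a strong basic set by
Proposition~\ref{prop:layer}, and the groups $Q_\theta$ are covered by
the first part. We conclude again by Theorem~\ref{thm:clifford}.
\end{proof}

\section{Some admissible simple groups}
\label{sec:simple}

In this section, $S$ is a non-abelian simple group and $X$ is its
universal $p'$-covering group.

\begin{proposition}
\label{prop:cyclic}
The groups in (b) and (d) are $p$-admissible.
\end{proposition}

\begin{proof}
In case (b), $p$ is odd, and each block of $X$ of positive defect has a
Brauer tree; see~\cite[Ch.\,VII]{Fe}. We root the tree at its exceptional
vertex if the exceptional multiplicity exceeds $1$. Otherwise, the tree
has an odd number $p$ of vertices, so its centroid is a single vertex,
which we take as the root. These choices are preserved by $\Aut(X)$. Let
$b$ consist of the characters of defect zero and of those labeling the
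vertices other than the roots. Matching each such vertex with the edge
leading to the root shows that $b$ is a unitriangular basic set. Since
non-exceptional characters are $p$-rational, $b$ is strong by
Lemma~\ref{lem:criteria}(i) and (ii).

In case (d), each block of $X$ is perfectly isometric to its Brauer
correspondent, by Rouquier~\cite{Ro} and Sambale~\cite{Sa}. In a block
with a normal defect group $D$, the characters trivial on $D$ form a
basic set. Perfect isometries commute with $f\mapsto\widehat f$, so $X$
has a basic set. As $\Out(X)=1$, it is strong by
Lemmas~\ref{lem:twisted} and~\ref{lem:criteria}(iii).
\end{proof}

\begin{proposition}
\label{prop:sl2}
If $q=p^f\geq4$, then $\PSL_2(q)$ is $p$-admissible.
\end{proposition}

\begin{proof}
Here $X=\SL_2(q)$. Let $\mathcal X=\{1_X\}$ if $q$ is even, and let
$\mathcal X$ be the set of the four characters of degree $(q\pm1)/2$ if
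$q$ is odd. The set $b=\Irr(X)\setminus\mathcal X$ is $\Aut(X)$-stable,
and $|b|=q=|\IBr(X)|$. It satisfies (S3) by Lemma~\ref{lem:criteria}: its
members are $p$-rational if $q$ is odd, and $\Out(X)$ is cyclic if $q$
is even.

Let $\sigma$ be a $p$-regular field automorphism, and
$H=X\rtimes\langle\sigma\rangle$. Let $B$ be the upper triangular
subgroup of $X$, let $U=O_p(B)\simeq\F_q$ and $Z=Z(X)$, and put
$K=U\langle\sigma\rangle\times Z$. Let $\psi$ be the linear character of
$K$ which is trivial on $Z\langle\sigma\rangle$ and given on $U$ by
$a\mapsto\exp(2\pi i\operatorname{Tr}_{\F_q/\F_p}(a)/p)$. For
$\nu\in\Irr(Z)$, viewed as a character of $K$, set
$$\rho_+=\Ind_K^H(\psi\nu),\qquad\rho_-=\Ind_K^H(\nu),\qquad
\rho=\rho_+-\rho_-.$$
Since $\psi$ has order $p$, we have $\widehat\rho=0$. We claim that
\begin{equation}
\label{eq:rho}
\rho\in\pm\wt\xi+\Z\Irr(H|b)
\end{equation}
for some extension $\wt\xi$ of some $\xi\in\mathcal X$ lying over $\nu$.
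For $q$ even, this is clear, with $\wt\xi=1_H$.

Let $q$ be odd. By the character table of $X$, exactly two members
$\xi_1,\xi_2$ of $\mathcal X$ lie over $\nu$. They are exchanged by a
diagonal automorphism $\delta$. Just one of them occurs in
$\Res_X\rho_+$, and it occurs once; in particular, both are
$\sigma$-invariant. If they have degree $(q-1)/2$, then neither occurs
in $\Res_X\rho_-$, and~(\ref{eq:rho}) follows. Otherwise, each occurs
once in $\Res_X\rho_-$, and $\xi_1+\xi_2=\Ind_B^X\kappa$, with $\kappa$
of order $2$. Extend $\kappa$ trivially on $\sigma$, and put
$\pi=\Ind_{B\langle\sigma\rangle}^H\kappa=\wt\xi_1+\wt\xi_2$. There are
two $(B\langle\sigma\rangle,K)$-double cosets. They have $\sigma$-fixed
representatives, for which the intersections in Mackey's formula are $K$
and $Z\langle\sigma\rangle$. This gives $\langle\pi,\rho_-\rangle=2$ and
$\langle\pi,\rho_+\rangle=1$. So the part of $\rho_-$ over $\mathcal X$
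is $\pi$, and that of $\rho_+$ is one of $\wt\xi_1$, $\wt\xi_2$. This
proves~(\ref{eq:rho}).

Taking $\sigma=1$, and applying $\delta$ when $q$ is odd, we see that
$b$ is a basic set. In general, (\ref{eq:rho}) gives condition (ii) of
Lemma~\ref{lem:twisted} for $\xi$. For odd $q$, the condition for
${}^\delta\xi$ follows, because $\delta\sigma\delta^{-1}$ and $\sigma$
have the same image in $\Out(X)$. Finally, an automorphism whose outer
class contains no field automorphism fixes no member of $\mathcal X$, so
the condition is trivial for it. Hence (S2) holds.
\end{proof}

For the alternating groups, we use the following results.

\begin{theorem}[Brunat--Gramain]
\label{thm:BG}
Let $n\geq5$.
\begin{enumerate}[(i)]
\item If $p$ is odd, then $\tSym_n$ has a basic set such that the
irreducible constituents of the restrictions of its members form a basic
set of $\tAlt_n$ \textup{(\cite{BG1}, \cite[\S\S4--5]{BG3})}.
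\item If $p=2$, then the same holds for $\Sym_n$ and $\Alt_n$
\textup{(\cite{BG2})}.
\end{enumerate}
\end{theorem}

\begin{proposition}
\label{prop:alt}
For $n\geq5$, the group $\Alt_n$ is $p$-admissible for every prime $p$.
\end{proposition}

\begin{proof}
Suppose first that $n\notin\{6,7\}$, or that $(n,p)=(7,3)$. Then
$X=\tAlt_n$ if $p$ is odd, $X=\Alt_n$ if $p=2$, and $|\Out(X)|=2$. The
basic set of $X$ in Theorem~\ref{thm:BG} satisfies (S1) by construction,
and (S3) by Lemma~\ref{lem:criteria}(iii). If $p=2$, then all
$p$-regular automorphisms are inner. If $p$ is odd, then
Theorem~\ref{thm:BG}(i) gives condition (ii) of Lemma~\ref{lem:twisted}
for $H=\tSym_n$ and $g$ a lift of a transposition. Thus (S2) holds.

For $n\in\{6,7\}$ and $p\geq5$, we use Proposition~\ref{prop:cyclic},
and for $\Alt_6\simeq\PSL_2(9)$ and $p=3$,
Proposition~\ref{prop:sl2}. There remain $X=3.\Alt_6$ and $X=3.\Alt_7$
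with $p=2$. Here $\Out(X)$ is a $2$-group, so (S2) is automatic. We use
the tables in~\cite{Atlas} and~\cite{MAtlas}. Let $\omega$ be a faithful
character of $Z(X)$.

For $3.\Alt_7$, the irreducible Brauer characters over $\omega$ have
degrees $6,15,24,24$, and they all lift. Choose a lift of each. Add
their images under an outer automorphism, which lie over
$\overline\omega$, and the basic set of $\Alt_7$ from
Theorem~\ref{thm:BG}(ii). This gives a stable basic set, and (S3) holds
by Lemma~\ref{lem:criteria}(iii).

For $3.\Alt_6$, take the characters of $\Alt_6$ of degrees $1,5,5,8,8$,
and those of degrees $3,3,9$ over each of $\omega$ and
$\overline\omega$. Those of degree $5$ reduce to $1+4_a$ and $1+4_b$,
and the others reduce irreducibly. We obtain a stable basic set. No
non-trivial member is fixed by the whole of
$\Out(X)\simeq(\Z/2\Z)^2$, so Lemma~\ref{lem:criteria}(iii) again gives
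(S3).
\end{proof}

\section{Groups of Lie type in non-defining characteristic}
\label{sec:lie}

In this section, $p$ is odd and differs from the defining
characteristic. We refer to~\cite{CE} and~\cite{DM} for Deligne--Lusztig
theory. We use freely that Lusztig induction and restriction commute
with $f\mapsto\widehat f$.

For type $A$, we follow the construction of Kleshchev--Tiep~\cite{KT}
and Denoncin~\cite{De}. We give the details, as we also need stability
under Galois automorphisms.

\begin{proposition}
\label{prop:typeA}
Let $\epsilon=\pm1$, and suppose that $G=\SL_n(\epsilon q)$ is
quasi-simple, where $\epsilon=-1$ stands for the unitary group. Then $G$
has a unitriangular basic set which is stable under $\Aut(G)$ and under
Galois automorphisms. It is a strong basic set of $G/O_p(G)$.
\end{proposition}

\begin{proof}
Let $\wt G=\GL_n(\epsilon q)$. Its irreducible characters $\chi_\la$ are
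labeled by the maps $\la$ from $\overline\F_q^\times$ to partitions
which are invariant under $\xi\mapsto\xi^{\epsilon q}$ and have total
size $n$. We normalize so that one-part partitions correspond to
Steinberg characters. Identify $\Irr(\wt G/G)$ with the group $Z$ of
$(q-\epsilon)$-th roots of unity in $\overline\F_q$, and let $Z'$ be its
$p'$-part. We need two standard facts.

First, by the expression of the $\chi_\la$ in terms of Deligne--Lusztig
characters (\cite{LS}; see also~\cite[\S3]{De}), $Z$ acts on labels by
translating $\xi$, while field, graph and Galois automorphisms raise
$\xi$ to a power. By the same formulae, the multiplicities in Lusztig
induction from $\GL_{n/d}(\epsilon q)^d$ are, up to sign, products of
Littlewood--Richardson coefficients, one for each orbit of $\xi$.

Second, let $\Lambda_n$ be the set of labels supported on $p'$-elements.
Then $\IBr(\wt G)=\{\varphi_\la\mid\la\in\Lambda_n\}$, where
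$\widehat\chi_\la-\varphi_\la$ involves only $\varphi_\nu$ with $\nu$
strictly below $\la$ in the componentwise dominance order
(see~\cite{DJ}, \cite{Ge91}, and~\cite{BR} for the reduction to
unipotent blocks).

For $\la\in\Lambda_n$, let $d=d(\la)$ be the largest power of $p$
dividing $q-\epsilon$ and all the parts of $\la$. Let $\la/d$ be
obtained by dividing these parts by $d$. Define a label $\la^*$ by
$\la^*(\xi\omega)=(\la/d)(\xi)$ when $\xi$ is a $p'$-element and
$\omega^d=1$, its other values being empty. Up to sign, $\chi_{\la^*}$
is Lusztig induced from $\bigotimes_{\omega^d=1}\omega\chi_{\la/d}$,
which agrees with $\chi_{\la/d}^{\otimes d}$ on $p$-regular elements.
The $d$-th power of a Schur function $s_\mu$ is $s_{d\mu}$ plus lower
terms. Hence $\widehat\chi_{\la^*}$ is $\pm\varphi_\la$ plus lower
terms, and the sign must be $+$. So
$\wt b=\{\chi_{\la^*}\mid\la\in\Lambda_n\}$ is a unitriangular basic set
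of $\wt G$. It is stable under $Z'$ and under field, graph and Galois
automorphisms.

Write $\kappa$ for the number of irreducible constituents of a
restriction to $G$. By~\cite[Thm\,2.5]{De} and the two remarks following
it, $\kappa(\chi_{\la^*})$ divides $\kappa(\varphi_\la)$; and if these
numbers are equal for all $\la$, then the constituents of the
restrictions of the members of $\wt b$ form a unitriangular basic set
$b$ of $G$. The stabilizer of $\la^*$ in $Z$ has order
$\kappa(\chi_{\la^*})=d(\la)|Z'_\la|$, and the $p'$-part of
$\kappa(\varphi_\la)$ is $|Z'_\la|$. It remains to compare $p$-parts.

The cyclic group $\wt G/G$ acts isomorphically on $\IBr(G)$ and on the
set of $p$-regular classes of $G$, by Brauer's permutation lemma. In
particular, the number $c(n)$ of $Z'$-orbits on $\Lambda_n$ is also the
number of $p$-regular classes of $\wt G$ of determinant $1$. Let $e$ be
a power of $p$ dividing $q-\epsilon$. Such a class splits into a number
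of $G$-classes divisible by $e$ exactly when $e$ divides the sizes of
all its Jordan blocks. Dividing these sizes by $e$, we see that there
are $c(n/e)$ such classes (none if $e\nmid n$), because $Z'$ has no
non-trivial $e$-torsion. There are also $c(n/e)$ orbits of $Z'$ on the
labels with $e\mid d(\la)$, and each gives an orbit on $\IBr(G)$ of
length divisible by $e$. So there are no others, that is,
$e\mid\kappa(\varphi_\la)$ implies $e\mid d(\la)$. Thus
$\kappa(\varphi_\la)=\kappa(\chi_{\la^*})$.

The set $b$ is stable under $\Aut(G)$ and under Galois automorphisms.
Its members are therefore $p$-rational and, as $p$ is odd, trivial on
the central subgroup $O_p(G)$. We conclude by
Lemma~\ref{lem:criteria}(i) and (ii).
\end{proof}

For the other types, we do not use triangularity. The case $\sigma=1$ of
the next result is due to Geck and Hiss (\cite{GH}, \cite{Ge93}).

\begin{theorem}
\label{thm:GH}
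Let $\bG$ be a simply connected semisimple group with a Steinberg
endomorphism $F$, and $G=\bG^F$. Assume that $p$ is good for $\bG$ and
does not divide $|Z(\bG)|$. Let $b$ be the union of the Lusztig series
$\cE(G,s)$ with $s$ a $p'$-element. Then $b$ is a basic set. It is
$\sigma$-basic for every automorphism $\sigma$ of the algebraic group
$\bG$ which commutes with $F$ and has finite order prime to $p$.
\end{theorem}

\begin{proof}
Let $(\bG^*,F^*)$ be dual to $(\bG,F)$. By our assumptions, the
centralizers of $p$-elements of $\bG$ and of $\bG^*$ are (connected)
Levi subgroups. The set $b$ consists of the constituents of the
$R_\bT^\bG(\theta)$ with $\theta$ of order prime to $p$, so it is
$\sigma$-stable.

Suppose that $f\in\C b$ and $\widehat f=0$. Let $x\in G$ be a
$p$-element, $\mathbf C=\Cen_\bG(x)$, and $y\in\mathbf C^F$ be
$p$-regular. Put $f'={}^*R_{\mathbf C}^\bG(f)$. The character formula
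gives $f(xy)=f'(xy)$. The constituents of $f'$ lie in series of
$p'$-elements, so are trivial on the central $p$-element $x$. Hence
$f(xy)=f'(y)=0$, since $\widehat{f'}=0$. So the $\widehat\chi$, for
$\chi\in b$, are linearly independent.

Let $H=G\rtimes\langle\sigma\rangle$ and $\chi\in\Irr(G)^\sigma$. We
show that some extension of $\chi$ to $H$ agrees on $p$-regular elements
with a member of $\Z\Irr(H|b)$. For $\sigma=1$, this proves that $b$ is
a basic set, and the theorem then follows from
Lemma~\ref{lem:twisted}.

\emph{Step 1: a Levi subgroup.}
Let $\chi$ occur in $R_\bT^\bG(\theta)$, where $\theta$ is dual to $st$,
with $p'$-part $s$ and $p$-part $t$. Write $\theta_p$ for the $p$-part
of $\theta$. Choose $k$ such that $F^k$ is the $q_0$-th power map on
$\bT$ for some $q_0$. Let $\bL\supseteq\bT$ be the $F$-stable Levi
subgroup dual to $\bL^*=\Cen_{\bG^*}(t)$. Its roots are the $\alpha$
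such that
\begin{equation}
\label{eq:roots}
\theta_p\Bigl(\prod_{i=0}^{k-1}F^i(\alpha^\vee(a))\Bigr)=1
\quad\text{for all }a\in\F_{q_0}^\times.
\end{equation}
The character $\theta_p$ has a unique extension $\omega$ of $p$-power
order to $L=\bL^F$, and $\cE(L,st)=\omega\,\cE(L,s)$. By duality, the
$G$-class of $(\bL,\omega)$ depends only on the class of $t$, hence only
on $\chi$. Also, the stabilizer of $(\bL,\omega)$ in $G$ is $L$, since
$\Cen_{\bG^*}(t)=\bL^*$. By~(\ref{eq:roots}), the map
$(\bT,\theta)\mapsto(\bL,\omega)$ commutes with $\sigma$. As $\chi$ is
$\sigma$-invariant, the stabilizer $M$ of $(\bL,\omega)$ in $H$
satisfies
$$H=GM\quad\text{and}\quad G\cap M=L.$$
In particular, $M/L$ is a cyclic $p'$-group.

\emph{Step 2: an $M$-stable parabolic subgroup.}
Let $X(\bL)$ be the group of algebraic characters of $\bL$, and $X_0$ be
the $F$-stable subgroup of its $M$-fixed points. The group $[\bL,\bL]$
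is simply connected, so $[\bL,\bL]^F$ is generated by unipotent elements
and lies in $\ker\omega$. After choosing an embedding of the
multiplicative group of the base field in $\C^\times$, we can thus write
$\omega$ as the restriction of some $x\in X(\bL)$. Then
$x_0=\sum_{m\in M/L}{}^mx$ lies in $X_0$ and restricts to
$\omega^{|M:L|}$.

Suppose that a coroot $\alpha^\vee$ is orthogonal to $X_0$. Then
$x_0\circ F^i\circ\alpha^\vee$ is trivial for all $i$. As $|M:L|$ is
prime to $p$, (\ref{eq:roots}) holds, and $\alpha$ is a root of $\bL$.
We can therefore choose $y\in X_0$ such that
$\langle y,\alpha^\vee\rangle\neq0$ for all roots $\alpha$ outside
$\bL$. The roots with $\langle y,\alpha^\vee\rangle\geq0$ define a
parabolic subgroup $\bP=\bU\rtimes\bL$. It depends only on $(\bL,y)$,
and not on the maximal torus of $\bL$ used. So it is normalized by $M$.

\emph{Step 3: Lusztig induction from $M$ to $H$.}
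The group $\Delta=\{(h,m)\in H\times M\mid hm^{-1}\in G\}$ acts on the
variety
$$Y=\{g\bU\in\bG/\bU\mid g^{-1}F(g)\in\bU F(\bU)\}$$
by $g\bU\mapsto hgm^{-1}\bU$, the product being taken in
$\bG\rtimes\langle\sigma\rangle$. We have $\Delta/(1\times L)\simeq H$.
So, for an $M$-module $V$ with character $\eta$, each
$H^i_c(Y)\otimes_LV$ is an $H$-module. The alternating sum $R(\eta)$ of
their characters satisfies
$$R(\eta)(h)=\frac1{|L|}\sum_{m\in M\cap Gh}\mathcal L(h,m)\,\eta(m),$$
where $\mathcal L$ is the Lefschetz number on $Y$. If $h$ is $p$-regular
and $m$ is not, then the $p$-part of $(h,m)$ is a non-trivial element of
$1\times L$, which has no fixed point on $Y$. In this case
$\mathcal L(h,m)=0$, by~\cite[Thm\,3.2]{DL}. Hence $\widehat{R(\eta)}$
depends only on $\widehat\eta$.

\emph{Step 4: conclusion.}
We have $\Cen_{\bG^*}(st)\subseteq\bL^*$. Under this hypothesis, for
$\zeta\in\cE(L,st)$, the space $H^i_c(Y)\otimes_L\zeta$ vanishes unless
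$i=\dim Y$, and in that degree it defines a bijection
$\cE(L,st)\to\cE(G,st)$; see~\cite[\S11]{BR}, applied with a coefficient
prime not dividing $|G|$. Let $\chi$ correspond to $\omega\psi$, with
$\psi\in\cE(L,s)$. For $m\in M$, we have ${}^m\psi\in\cE(L,s')$ for some
$p'$-element $s'$, and $\omega\,{}^m\psi$ is also sent to $\chi$. So
$s't$ and $st$ are conjugate in $\bG^{*F^*}$, necessarily by an element
of $\bL^*$. Therefore ${}^m\psi\in\cE(L,s)$, and ${}^m\psi=\psi$ by
injectivity.

Extend $\psi$ to a character $\wt\psi$ of $M$, and $\omega$ to a
character $\wt\omega$ of $M$ of $p$-power order. By the vanishing just
quoted, $\pm R(\wt\omega\wt\psi)$ is an extension of $\chi$. By Step~3,
it agrees with $R(\wt\psi)$ on $p$-regular elements. Finally, by the
K\"unneth formula, each $H^i_c(Y)\otimes_L\psi$ embeds in a
$\theta'$-isotypic part of the cohomology of a Deligne--Lusztig variety
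attached to a torus, with $\theta'$ of order prime to $p$.
By~\cite[Thm\,6.2]{DL}, its constituents lie in $b$. Thus
$R(\wt\psi)\in\Z\Irr(H|b)$, as required.
\end{proof}

To reach field automorphisms, we make them algebraic by restriction of
scalars, as do Digne~\cite{Di} and Ruhstorfer~\cite{Ru}.

\begin{corollary}
\label{cor:lie}
The groups in (e) are $p$-admissible.
\end{corollary}

\begin{proof}
Type $A$ is Proposition~\ref{prop:typeA}. Otherwise, the universal
$p'$-covering group is $X=\bG_0^{F_0}$, where $\bG_0$ is simple and
simply connected, and $p\nmid|Z(\bG_0)|$ because $p$ is good.
By~\cite[Thms\,2.2.3 and 2.5.1]{GLS}, we may write $F_0=\gamma\phi^m$.
Here $\phi$ is the standard Frobenius map over the prime field, or the
exceptional isogeny of $\bG_0$ when there is one, and $\gamma$ is a
graph automorphism, possibly trivial. Moreover, $\Aut(X)$ is generated
by the inner and diagonal automorphisms, $\phi$, and the graph
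automorphisms commuting with $\gamma$.

Put $\bG=\bG_0^m$, on which $\phi$ acts diagonally, and define
$$\tau(x_1,\ldots,x_m)=(\gamma(x_m),x_1,\ldots,x_{m-1}),\qquad F=\tau\phi.$$
Then $F$ is a Steinberg endomorphism. The first projection identifies
$\bG^F$ with $X$, and $\tau$ acts on $\bG^F$ as $\phi^{-1}$. Let $A$ be
generated by $\bG_{\mathrm{ad}}^F$, $\tau$, and the graph automorphisms
commuting with $\gamma$, acting diagonally. This is a finite group of
automorphisms of the algebraic group $\bG$, which commutes with $F$ and
maps onto $\Aut(X)$. Each $p$-regular element of $\Aut(X)$ lifts to a
$p$-regular element of $A$. The set $b$ of Theorem~\ref{thm:GH} is
stable under $A$ and under Galois automorphisms, as these permute the
$R_\bT^\bG(\theta)$ and preserve the order of $\theta$. It is thus
strong, by Theorem~\ref{thm:GH} and Lemma~\ref{lem:criteria}(ii).
\end{proof}

By Propositions~\ref{prop:cyclic}, \ref{prop:sl2} and~\ref{prop:alt} and
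Corollary~\ref{cor:lie}, all members of $\mathcal S_p$ are
$p$-admissible. Theorem~\ref{thm:main} is now a consequence of
Theorem~\ref{thm:reduction}.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A non-abelian simple group involved in a $p$-soluble group has order
prime to $p$, whence (i).

Let $p\geq11$, so that $p$ is good for all types. We use the
classification of finite simple groups and~\cite{Atlas}. The Tits group
and the groups of Lie type with exceptional multiplier have order not
divisible by $p^2$. The only sporadic groups with order divisible by
$p^2$ are $J_4$ for $p=11$, and the Monster for $p\in\{11,13\}$. For
$p=11$, the Monster falls under (d). This proves (ii). The simple groups
excluded in (ii) all have non-abelian Sylow $p$-subgroups, and (iii)
follows.
\end{proof}

\section{Some further remarks}
\label{sec:remarks}

By Theorem~\ref{thm:reduction} and the proof above, Hiss's conjecture
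for all finite groups and all $p\geq17$ would follow from the
$p$-admissibility of the simple groups of Lie type in characteristic
$p$. We have only proved this for $\PSL_2$; see~\cite{Br} for basic sets
of general linear groups of small rank. For $p=11$ and $p=13$, one also
needs a basic set of $J_4$ and of the Monster respectively. Any such set
is strong, since these groups have trivial multiplier and trivial outer
automorphism group. For $p\leq7$, we also leave open bad primes, type
$A$ for $p=2$, and finitely many sporadic or exceptional cases.
\smallskip

One may ask whether Theorem~\ref{thm:main} remains true with a
hypothesis on composition factors only. That statement is equivalent to
the full conjecture. Indeed, embed any finite group $H$ in some
$\Alt_n$, take a prime $r\neq p$, and let $V$ be the permutation module
over $\F_r$ on the cosets of $H$. Put $G=V\rtimes\Alt_n$. A non-trivial
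character $\la$ of $V$ depending only on the coordinate indexed by $H$
has stabilizer $V\rtimes H$, to which it extends. So $\Irr(G|\la)$ is a
union of blocks with the same decomposition matrix as $H$. A basic set
of $G$ thus gives one of $H$, although the composition factors of $G$
are all cyclic or alternating.

\end{document}
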